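\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\dv}{div}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Local Lie algebra determines base manifold\\ across the zeros of the anchor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A local Lie algebra in the sense of Kirillov is shown to determine, as an abstract Lie algebra, its base manifold, its line bundle and its bracket, as soon as the anchor is non-zero on a dense set. All isomorphisms of such Lie algebras are described. Nothing is assumed about the way the anchor vanishes, and density cannot be dropped. Under the same hypothesis the Lie algebra of a Lie algebroid determines the base manifold. The results hold in the smooth, real-analytic and holomorphic categories. In the last two, over connected manifolds, the only requirement is that the anchor is not identically zero.

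\bigskip\noindent
\textit{\textbf{MSC 2020:} Primary 17B66; Secondary 17B65, 53D17, 58C25.}

\medskip\noindent
\textit{\textbf{Key words:} Jacobi brackets; Poisson brackets; Lie algebroids; Pursell--Shanks theorem; Whitney extension.}
\end{abstract}

\section{Introduction}

Shanks and Pursell \cite{PS} recovered a smooth manifold from the abstract Lie algebra of its compactly supported vector fields. Amemiya \cite{Am} and Grabowski \cite{G78} reached the analytic categories by representing points as maximal subalgebras of finite codimension. Skryabin \cite{Sk} treated algebraically those Lie algebras of vector fields which are modules over functions and satisfy a non-singularity condition. Hamiltonian vector fields need not form such a module. For symplectic and contact manifolds the basic results are due to Omori \cite{O}, and the homomorphisms of the Lie algebras attached to symplectic manifolds were studied by Atkin and Grabowski \cite{AG}.

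Poisson brackets, Jacobi brackets, Kirillov's local Lie algebras \cite{Ki} and Lie algebroids are all instances of Lie QD-algebroids. After the work \cite{GG} on Lie algebroids, Grabowski \cite{G} proved that the Lie algebra of a Lie QD-algebroid over $N$ determines the open set $S\subset N$ where the anchor is non-zero. So it determines $N$ when the anchor has no zeros. The description of the isomorphisms themselves had been announced for trivial line bundles in \cite{G00}, and for arbitrary line bundles it is left open in \cite{G}. For Atiyah algebroids with reductive structure groups it was obtained by Grabowski, Kotov and Poncin \cite{GKP}.

The set $S$ may say very little about $N$, even if it is dense. For instance, every closed connected surface carries a Poisson structure for which $S$ is a dense open disc. Zeros are also common: every linear Poisson structure has one. Singular points have been recovered for special modules of vector fields, such as all vector fields tangent to a submanifold or an analytic germ \cite{Ko,HM}, or all derivations of a normal affine variety \cite{Si}. We know of no such result for general Poisson or Jacobi brackets, or for general Lie algebroids.

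In this paper we replace $S$ by its closure (Theorem \ref{main}). For local Lie algebras we recover over $\ol S$ also the line bundle and the bracket. Thus ``nowhere-vanishing'' in the result of \cite{G} becomes ``non-zero on a dense set'', and for local Lie algebras we describe all isomorphisms in this generality (Corollary \ref{iso}). One cannot go further, since a smooth local Lie algebra does not see the topology of $N\setminus\ol S$. Along the way we extend the description of isomorphisms from \cite{GKP} to all smooth Lie algebroids with nowhere-vanishing anchor (Corollary \ref{alg}).

The theorem of \cite{G} is our starting point. The obstacle to passing from $S$ to $\ol S$ is that an isomorphism is a local operator only modulo Casimir sections over $S$, and there is no a priori control of these near the boundary. But Casimir sections solve differential equations, so they have few jets. We prove an extension theorem (Theorem \ref{ext}) which needs only such a count of jets and, in one case, a monic equation. It applies to arbitrary open sets, so it covers anchors which are flat along an arbitrary closed set.

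\section{Jacobi-Kirillov bundles and Lie algebroids}

Let $\cC$ be one of the classes $C^\infty$, $C^\omega$ (with $\K=\R$) or the holomorphic class (with $\K=\mathbb C$ and Stein manifolds). Manifolds are non-empty, Hausdorff, second countable and of pure dimension, and bundles have constant positive rank. Isomorphisms of Lie algebras are $\K$-linear, and no continuity is assumed.

By the embedding theorems and Cartan's Theorem A, every manifold is a closed submanifold of some $\K^l$, and every vector bundle is spanned by global sections. Hence each point has a connected chart whose coordinates are global functions and over which the bundle has a frame of global sections. We call such a chart \emph{adapted}. In particular, every finite jet is the jet of a global section.

\begin{defi}[\cite{G03,G}]
A \emph{Lie QD-algebroid} is a vector bundle $E\to N$ with a Lie bracket on $\E=\Sec(E)$ and a $\K$-linear \emph{anchor} $X\mapsto\wh X$ from $\E$ to vector fields, such that
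$$[X,fY]=f[X,Y]+\wh X(f)Y .$$
It is a \emph{Lie algebroid} if $\wh{fX}=f\wh X$. It is a \emph{Jacobi-Kirillov bundle}, or a \emph{local Lie algebra}, if $E$ has rank one.
\end{defi}

The anchor is a homomorphism onto a Lie algebra $\wh\E$ of vector fields, which we call \emph{hamiltonian}. A Lie QD-algebroid of rank greater than one is a Lie algebroid \cite{G03}. In rank one, a local frame $e$ gives a vector field $\Gamma=\wh e$ and a bivector field $\Lambda=\Lambda_e$ with
\begin{equation}\label{jac}
\wh{ue}=\Lambda^\sharp du+u\Gamma,\qquad
[ue,ve]=\big(\Lambda(du,dv)+u\Gamma(v)-v\Gamma(u)\big)e,
\end{equation}
where $\Lambda^\sharp\alpha=\Lambda(\alpha,\cdot)$; see \cite{Ki,G}. Thus in rank one the anchor determines the bracket. Invariantly, $\Lambda_Y^\sharp du=\wh{uY}-u\wh Y$, and $\Lambda_{uY}=u\Lambda_Y$. Taking the Lie derivative of the first identity gives $L_{\wh X}\Lambda_Y=\Lambda_{[X,Y]}$, so
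\begin{equation}\label{conf}
L_{\wh{ue}}\,\Lambda=-\Gamma(u)\Lambda .
\end{equation}
In rank one the kernel of the anchor is the centre $Z(\E)$. Indeed, $\wh{ue}=0$ gives $u\Gamma(u)=\wh{ue}(u)=0$, hence $\Gamma(u)=0$, and $ue$ is central by (\ref{jac}). The converse follows from the Leibniz rule.

\begin{defi}
The \emph{open support} of $E$ is
$$S=\{q\in N:\wh X(q)\ne0\text{ for some }X\in\E\},$$
and its \emph{closed support} is $\ol S$. A \emph{diffeomorphism} $\ol S_1\to\ol S_2$ is a homeomorphism which, together with its inverse, is locally the restriction of a class $\cC$ map of the ambient manifolds. An \emph{isomorphism} $F:E_1|_{\ol S_1}\to E_2|_{\ol S_2}$ of Jacobi-Kirillov bundles is a fibrewise linear bijection covering such a diffeomorphism, given in local frames by the restriction of a non-vanishing class $\cC$ function, and preserving the brackets over the open supports.
\end{defi}

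A hamiltonian vector field is determined by its restriction to $S$, so such an $F$ induces an isomorphism $\wh\E_1\to\wh\E_2$. In the analytic cases $\ol S$ is a union of components of $N$. In all cases, a function or section on a dense open subset of $S$ which extends near each point of $\ol S$ extends to $N$. This follows from a partition of unity or from the identity theorem.

We use the following result of Grabowski.

\begin{theo}[{\cite[Section 5, in particular Theorem 7]{G}}]\label{grab}
Let $E_1,E_2$ be Lie QD-algebroids of class $\cC$. Every Lie algebra isomorphism $\Psi:\E_1\to\E_2$ induces an isomorphism $\wh\E_1\to\wh\E_2$, $\wh X\mapsto\wh{\Psi X}$. Every Lie algebra isomorphism $\Phi:\wh\E_1\to\wh\E_2$ equals $\varphi_*$ for a class $\cC$ diffeomorphism $\varphi:S_1\to S_2$.
\end{theo}

The map $\varphi$ is unique, because a point of $S$ is determined by the hamiltonian vector fields vanishing at it \cite[Corollary 3]{G}.

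\section{Extension of functions}

Let $\Omega\subset U$ be non-empty open subsets of $\K^n$. In the smooth case they are arbitrary. In the analytic cases we assume that $U\setminus\Omega$ is a nowhere dense analytic subset of $U$. A function $f\in\cC(\Omega)$ is \emph{integral} if
\begin{equation}\label{monic}
f^d+c_1f^{d-1}+\dots+c_d=0\quad\text{on }\Omega
\end{equation}
for some $c_j\in\cC(U)$. We write $j^r_q$ for the $r$-jet at $q$.

\begin{theo}\label{ext}
Let $f\in\cC(\Omega)$, let $T:\K[x_1,\dots,x_n]\to\cC(U)$ be a linear map, and put
$$\rho(r)=\max_{q\in\Omega}\ \dim\{\,j^r_q(Tg-fg):\ g\in\K[x_1,\dots,x_n]\,\}.$$
Then $f$ extends to a class $\cC$ function on $U$ in each of the following cases:
\begin{description}
\item[(a)] $\rho(r)=o(r^{n-1})$ as $r\to\infty$;
\item[(b)] $\rho(r)=o(r^{n})$ and $f$ is integral.
\end{description}
\end{theo}

The example $n=1$, $f=1/x$, $Tg=(g-g(0))/x$ has $\rho=1$. So the bound in (a) cannot be relaxed to $O(r^{n-1})$, and integrality cannot be omitted in (b).

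We need an estimate in one variable. For a monic polynomial $W$ and a function $h$ defined near its zeros, let $[h]_W$ be the Hermite interpolation polynomial. It has degree less than $\deg W$ and agrees with $h$ at the zeros of $W$, counted with multiplicity. A family of polynomials is \emph{bounded} if the degrees and the coefficients are bounded. By $\|G\|$ we mean the largest modulus of a coefficient of $G$.

\begin{lem}\label{one}
Fix integers $d,\mu\ge1$. Let $(W,G,H,a_1,\dots,a_d)$ run through a bounded family of tuples of complex polynomials in $t$ such that $W$ is monic, $\deg G\le\mu$, $\|G\|$ is bounded away from zero, and
$$W^{d\mu}\quad\text{divides}\quad H^d+a_1H^{d-1}G+\dots+a_dG^d .$$
Then $\phi=H/G$ has no poles at the zeros of $W$, and the polynomials $[\phi]_W$ form a bounded family.
\end{lem}

\begin{proof}
All constants below are uniform over the family. Since $W$ is monic, the quotient $Q$ in the assumed division is bounded, and
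\begin{equation}\label{phi}
\phi^d+a_1\phi^{d-1}+\dots+a_d=Q\cdot(W^\mu/G)^d .
\end{equation}
Choose $R$ so that the zeros of all $W$ lie in $|t|\le R-1$. Let $z_1,\dots,z_l$, $l\le\mu$, be the zeros of $G$ in $|t|\le R+1$, with multiplicities. Any other zero $z$ satisfies $|t-z|\ge|z|/(R+1)$ for $|t|\le R$. Moreover $\|G\|\le|a|\prod(1+|z|)$, where $a$ is the leading coefficient and the product is over all zeros. Therefore, with $c>0$,
\begin{equation}\label{low}
|G(t)|\ge c\prod_{j=1}^l|t-z_j|\qquad\text{for }|t|\le R .
\end{equation}

Let $L$ be a Lipschitz constant of $W$ on $|t|\le R+2$. Choose $\varepsilon>0$ with $\varepsilon L\le1/2$ and $\varepsilon|W|\le1$ on this disc. For each $j$ with $W(z_j)\neq0$, let $D_j$ be the closed disc with centre $z_j$ and radius $\varepsilon|W(z_j)|$. On $D_j$ we have $|W|\ge|W(z_j)|/2$. Hence the open set
$$\Delta=\{|t|<R\}\setminus\bigcup D_j$$
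contains all zeros of $W$. Since $|W|\ge1$ on $|t|=R$,
\begin{equation}\label{len}
\int_{\pa\Delta}\frac{|dt|}{|W(t)|}\le2\pi R+4\pi\varepsilon\mu .
\end{equation}
For $t\in\ol\Delta$ and every $j=1,\dots,l$ we have $|t-z_j|\ge\varepsilon|W(z_j)|$, so $|W(t)|\le(\varepsilon^{-1}+L)|t-z_j|$. By (\ref{low}), $|W|^\mu\le C|G|$ on $\ol\Delta$. Now (\ref{phi}) shows that $\phi$ is uniformly bounded on $\ol\Delta$ off the zeros of $G$. The zeros of $G$ in $\ol\Delta$ are zeros of $W$, so they lie in $\Delta$ and are removable singularities of $\phi$. The lemma follows from (\ref{len}) and Hermite's formula
$$[\phi]_W(z)=\frac1{2\pi i}\int_{\pa\Delta}\frac{W(t)-W(z)}{t-z}\,\frac{\phi(t)}{W(t)}\,dt ,$$
in which the first fraction under the integral is a bounded polynomial in $(t,z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
\emph{Reduction of (a) to (b).} Let $\mathcal P_r$ be the space of homogeneous polynomials of degree $r$. Fix $r$ with $\rho(r)<\dim\mathcal P_r=\binom{r+n-1}{n-1}$. For $h\in\mathcal P_r$ and $x\in U$ put $h_x=h(\cdot-x)$, and let $M(x)h\in\mathcal P_r$ be the term of degree $r$ in the Taylor series of $Th_x$ at $x$. The matrix of $M$ has entries in $\cC(U)$. For $q\in\Omega$ there is $h\ne0$ with $j^r_q(Th_q-fh_q)=0$, and then $M(q)h=f(q)h$. Thus $\det(f-M)=0$ on $\Omega$, and $f$ is integral.

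\smallskip
\emph{The smooth case of (b).} We may assume $d\ge2$ in (\ref{monic}). Fix a closed ball $B\subset U$ and an integer $k\ge1$. For distinct $q,q'\in\Omega\cap B$ write $q'=q+\delta b$ with $\delta>0$ and $|b|=1$. Put
$$w(t)=t(t-\delta),\qquad p_\beta=\big[(\pa^\beta f)(q+tb)\big]_{w^{k-|\beta|}}\quad(|\beta|<k).$$
Only the germs of $f$ at $q$ and $q'$ enter here. We claim that the polynomials $p_\beta$ are bounded, uniformly in $q,q'$.

Choose $s\ge1$ so large that $r=2kds$ satisfies $2\rho(r)<\binom{n+s}{n}$. Then for each pair $q,q'$ there is a polynomial $g$ of degree at most $s$, with $\|g\|=1$, such that
\begin{equation}\label{flat}
j^r_q(Tg-fg)=0,\qquad j^r_{q'}(Tg-fg)=0 .
\end{equation}
If the claim fails, there is a sequence of pairs along which $\max_\beta\|p_\beta\|\to\infty$. We may assume that $q,b,\delta,g$ converge, and we mark the limits by the index $\infty$. For $v\in\R^n$ consider the curves
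$$\gamma(t)=q+tb+w(t)v ,$$
which pass through $q$ and $q'$ at $t=0$ and $t=\delta$. For $|v|<\eta$, with $\eta$ small, all arcs $\gamma([0,\delta])$ lie in a fixed compact subset of $U$. Choose $t_0$ with $w_\infty(t_0)\ne0$. Since $g_\infty\neq0$, the vectors $v$ with $|v|<\eta$ and $g_\infty(\gamma_\infty(t_0))\ne0$ form a non-empty open set $O$.

Fix $v\in O$ and put
$$W=w^k,\quad G=g\circ\gamma,\quad H=[(Tg)\circ\gamma]_{w^r},\quad a_j=[c_j\circ\gamma]_{w^r},\quad \mu=2s .$$
These polynomials are bounded along the sequence. For $H$ and $a_j$ this follows from Newton's interpolation formula: divided differences are bounded by derivatives on $[0,\delta]$, and $Tg$ stays in a bounded subset of a finite-dimensional subspace of $C^\infty(U)$. By the choice of $v$, $\|G\|$ is eventually bounded away from zero.

By (\ref{flat}), $H-G\cdot(f\circ\gamma)$ vanishes to order at least $r$ at $0$ and $\delta$. Together with (\ref{monic}), this shows that $w^r=W^{d\mu}$ divides $H^d+a_1H^{d-1}G+\dots+a_dG^d$. It also shows that $H/G-f\circ\gamma$ vanishes at $0$ and $\delta$ to order at least $r-2s\ge k$. By Lemma \ref{one}, $[f\circ\gamma]_{w^k}$ is bounded along the sequence. But Taylor's formula gives
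$$[f\circ\gamma]_{w^k}=\sum_{|\beta|<k}\frac{v^\beta}{\beta!}\,w^{|\beta|}p_\beta .$$
A sequence of polynomials in $v$ of degree less than $k$ which is bounded at each point of $O$ has bounded coefficients. So the $w^{|\beta|}p_\beta$ are bounded, and so are the $p_\beta$, since $w$ is monic and bounded. This contradiction proves the claim.

Put $l=k-|\beta|$. The polynomial $p_\beta$ has the same $(l-1)$-jet at $0$ as $(\pa^\beta f)(q+tb)$, and $p_\beta(\delta)=\pa^\beta f(q')$. Hence
$$\Big|\pa^\beta f(q')-\sum_{|\alpha|<l}\frac{\pa^{\alpha+\beta}f(q)}{\alpha!}(q'-q)^\alpha\Big|\le C_{\beta,l}\,|q'-q|^l\qquad(q,q'\in\Omega\cap B).$$
As $k$ was arbitrary, this holds for all $\beta$ and all $l\ge1$. The case $l=1$ shows that every $\pa^\beta f$ extends continuously to $\ol{\Omega\cap B}$, and the inequalities persist there. They are the hypotheses of Whitney's extension theorem \cite{W}, so $f|_{\Omega\cap B}$ is the restriction of a smooth function on $\R^n$. A partition of unity gives an extension of $f$ to $U$.

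\smallskip
\emph{The analytic cases of (b).} In the holomorphic case, (\ref{monic}) shows that $f$ is bounded near each point of $U$, and Riemann's extension theorem applies. In the real-analytic case, $f$ has a smooth extension by what we have proved, and it satisfies (\ref{monic}) on $U$ by density. A smooth submanifold contained in a real-analytic set of the same dimension is analytic \cite[Ch.~VI, Proposition 3.11]{M}. Applied to the graph, this shows that the extension is analytic.
\end{proof}

\section{Brackets on the open support}

In this section $E_1,E_2$ are Lie QD-algebroids and $\Phi:\wh\E_1\to\wh\E_2$ is an isomorphism of non-zero Lie algebras. By Theorem \ref{grab} we identify $S_1$ and $S_2$ with one manifold $S$, of dimension $n$. Then $\wh\E_1$ and $\wh\E_2$ are the same space of vector fields on $S$.

\begin{lem}\label{type}
If $E_1$ is a Lie algebroid, then so is $E_2$.
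\end{lem}

\begin{proof}
Otherwise $E_2$ has rank one and $\Lambda_2(q)\ne0$ at some $q\in S$. Then two hamiltonian vector fields are independent at $q$. Since $\wh\E_1$ is a $\cC(N_1)$-module, its $r$-jets at $q$ form a space of dimension at least $2\binom{n+r}{n}$. By (\ref{jac}) for $E_2$, this dimension is at most $\binom{n+r+1}{n}$. For $r\ge n$ these bounds are incompatible.
\end{proof}

\begin{lem}\label{lin}
Let $A,B$ be linear maps between the same vector spaces. If $\operatorname{rank}A\ge2$ and $Ax\wedge Bx=0$ for all $x$, then $B$ is a multiple of $A$.
\end{lem}

\begin{proof}
Polarization gives $Ax\wedge By=Bx\wedge Ay$. So $Ax=0$ implies $Bx=0$. If $Ax\ne0$, then $Bx=\kappa_xAx$, and $\kappa_x=\kappa_y$ whenever $Ax,Ay$ are independent. Since the rank is at least two, all $\kappa_x$ coincide.
\end{proof}

Suppose that $E_1,E_2$ have rank one. By (\ref{jac}), $\Lambda_i(q)\ne0$ if and only if two hamiltonian vector fields are independent at $q$. So the open set $\Omega'\subset S$ of such points is the same for $i=1,2$. Let $\Omega''$ be the interior of $S\setminus\Omega'$. Then $\Omega=\Omega'\cup\Omega''$ is open and dense in $S$.

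\begin{prop}\label{line}
Let $E_1,E_2$ be Jacobi-Kirillov bundles.
\begin{description}
\item[(a)] There is a unique class $\cC$ isomorphism of line bundles $F:E_1|_\Omega\to E_2|_\Omega$ over the identity such that $\wh{FX}=\wh X$ for all local sections $X$. It preserves the brackets.
\item[(b)] Let $K$ be the space of sections of $E_2|_\Omega$ with zero anchor. For $q\in\Omega$ we have $\dim j^r_qK\le\binom{r+n-2}{n-2}$ if $n\ge2$. If $n=1$, then $K=0$.
\end{description}
\end{prop}

\begin{proof}
(a) Over $\Omega''$ both anchors are injective bundle maps with the same image, so $F$ exists there and is unique. Over $\Omega'$ any such $F$ satisfies $\Lambda_{FX}=\Lambda_X$, which determines it. It is therefore enough to construct $F$ locally on $\Omega'$. Choose local frames $e_i$, with $e_1\in\E_1$, and let $(\Lambda_i,\Gamma_i)$ be as in (\ref{jac}).

Let $\alpha\in T^*_qS$, and take $h\in\cC(N_1)$ with $h(q)=0$ and $dh(q)=\alpha$. The anchor $\xi$ of $\frac12h^2e_1$ vanishes at $q$. Its linear part there is the nilpotent map $y\mapsto\alpha(y)\Lambda_1^\sharp\alpha$. This map acts nilpotently on bivectors, and it sends $\Lambda_2(q)$ to $\Lambda_1^\sharp\alpha\wedge\Lambda_2^\sharp\alpha$. Since $\xi$ is also hamiltonian for $E_2$, (\ref{conf}) says that $\Lambda_2(q)$ is an eigenvector of this action. Hence
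$$\Lambda_1^\sharp\alpha\wedge\Lambda_2^\sharp\alpha=0\quad\text{for all }\alpha .$$
By Lemma \ref{lin}, $\Lambda_1$ and $\Lambda_2$ are proportional at each point. Neither vanishes, so after rescaling $e_2$ we may assume $\Lambda_1=\Lambda_2=\Lambda$.

We show that $V=\Gamma_1-\Gamma_2$ is zero. Consider the vector space of pairs $(X,Y)\in\E_1\times\E_2$ with $\wh X=\wh Y$. Write $X=fe_1$ and $Y=(f+u)e_2$. The $1$-jet of $f$ at any given point is arbitrary. Formulas (\ref{jac}) and (\ref{conf}) give
\begin{equation}\label{V}
\Lambda^\sharp du+u\Gamma_2=fV,\qquad \Gamma_2(u)=V(f).
\end{equation}
Applying the first equation to $u$ and using the second, we get $uV(f)=fV(u)$. Suppose that the open set where $V\ne0$ is non-empty, and work on it. At each point, apply Lemma \ref{lin} to the maps sending $(X,Y)$ to the values of $(f,Vf)$ and of $(u,Vu)$. It gives $u=\kappa f$, with a function $\kappa$ independent of the pair. A pair with $f=1$ shows that $\kappa$ is of class $\cC$ and that $\Lambda^\sharp d\kappa+\kappa\Gamma_2=V$. Now (\ref{V}) reduces to $\kappa\Lambda^\sharp df=0$ for all $f$. So $\kappa=0$ and $V=0$, a contradiction.

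Thus $Fe_1=e_2$ defines the required map. It preserves brackets by (\ref{jac}).

\smallskip
(b) Elements of $K$ vanish on $\Omega''$, and $\Omega'$ is empty if $n=1$. Near $q\in\Omega'$ choose coordinates with $\Lambda_2(dx_1,dx_2)\ne0$. The first two components of $\Lambda_2^\sharp du+u\Gamma_2=0$ express $\pa_1u$ and $\pa_2u$ linearly through $u,\pa_3u,\dots,\pa_nu$. By induction on the number of differentiations in $x_1,x_2$, the jet $j^r_qu$ is determined by the derivatives of order at most $r$ in $x_3,\dots,x_n$ at $q$.
\end{proof}

For smooth Lie algebroids there is an additional term containing a divergence. It was found for reductive Atiyah algebroids in \cite{GKP}. Fix a positive density on $S$, with divergence $\dv$, and let $Z$ be the centre of the Lie algebra $\Sec(E_2|_S)$.

\begin{prop}\label{alb}
Let $E_1,E_2$ be smooth Lie algebroids, and suppose that $\Phi$ is induced by an isomorphism $\Psi:\E_1\to\E_2$. Then there are a Lie algebroid isomorphism $F:E_1|_S\to E_2|_S$ and $z\in Z$ such that
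$$PX=FX+\dv(\wh X)\,z$$
is a Lie algebra isomorphism $\Sec(E_1|_S)\to\Sec(E_2|_S)$, and $\Psi X-PX\in Z$ on $S$ for all $X\in\E_1$.
\end{prop}

\begin{proof}
\emph{Locality.} For open $O\subset S$, let $\E_i(O)\subset\E_i$ be the ideal of sections with compact support in $O$. It is the smallest ideal whose anchors have no common zero in $O$. The argument is a local form of Skryabin's lemma; cf.\ \cite[Lemma 1]{GG}. Let $J$ be such an ideal, let $q\in O$, and take $X\in J$ with $\wh X(q)\ne0$. Choose $f$ so that, for $h=\wh X(f)$, the function $a=\wh X(h)$ is non-zero at $q$. Then $hX=[X,fX]\in J$, and for every $Y$
$$aY+\wh Y(h)X=[X,hY]-[hX,Y]\in J .$$
The left side is a bundle endomorphism applied to $Y$. Its determinant is $2a^m$, where $m$ is the rank. So $J$ contains all sections supported near $q$, and a partition of unity gives $J\supset\E_i(O)$.

It follows that $\Psi\E_1(O)=\E_2(O)$ for all $O$. Thus $\Psi$ and $\Psi^{-1}$ do not enlarge compact supports in $S$. By Peetre's theorem \cite{P}, on such sections they are differential operators $P$ and $P^{-1}$, locally of finite order. These operators act on all sections over $S$, and by locality they preserve brackets and anchors. For $X\in\E_1$ and $Y\in\E_1(S)$ we have $[\Psi X,PY]=P[X,Y]=[PX,PY]$. Hence $\Psi X-PX\in Z$.

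\smallskip
\emph{The failure of linearity.} For $f\in C^\infty(S)$ consider the operator $D_f=PfP^{-1}-f$ on $\Sec(E_2|_S)$. We have $\wh{D_fX}=0$, and the Leibniz rules of $E_1$ and $E_2$ give
\begin{equation}\label{D1}
[Y,D_fX]=D_f[Y,X]+D_{\wh Y(f)}X .
\end{equation}
The left side is $C^\infty(S)$-linear in $Y$. Therefore
\begin{equation}\label{D2}
g\big(D_f[Y,X]+D_{\wh Y(f)}X\big)=D_f\big(g[Y,X]-\wh X(g)Y\big)+D_{g\wh Y(f)}X .
\end{equation}

We first show that $D_f$ kills sections with zero anchor. By continuity it suffices to work on a small open set where the anchor has constant rank, so that its kernel is a subbundle $\mathfrak k$. There we choose $X,g$ with $\wh X(g)=1$. For a section $Y$ of $\mathfrak k$, (\ref{D2}) with $hX$ in place of $X$ reads
$$D_f(hY)=(D_f\circ g-g\circ D_f)\big(h[Y,X]\big).$$
Here $[Y,X]$ is again a section of $\mathfrak k$. If the restriction of $D_f$ to $\mathfrak k$ has order at most $j$, this identity shows that it has order at most $j-1$. So the restriction is zero. In particular $D_fD_g=0$, and since $f\mapsto f+D_f$ is multiplicative,
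\begin{equation}\label{D3}
D_{fg}X=fD_gX+D_f(gX).
\end{equation}

Next, $(f,X)\mapsto D_fX$ is a bidifferential operator. Let $k$ be its total order on a small open set where it is not identically zero. Let $\sigma(\xi,\theta)$ be its principal symbol at a point where this symbol is non-zero, with $\xi$ corresponding to $f$ and $\theta$ to $X$. Put $\tau(\xi)=\sigma(\xi,0)$. By (\ref{D3}), $\sigma(\xi,\theta)=\tau(\xi+\theta)-\tau(\theta)$, so $\tau\ne0$. Put $Y=X$ in (\ref{D2}) and take the terms of total order $k+1$ in $(f,g)$:
$$\langle\wh X,\xi\rangle\,\tau(\xi)X=\langle\wh X,\xi\rangle\,\tau(\xi+\theta)X-\langle\wh X,\theta\rangle\big(\tau(\xi+\theta)-\tau(\theta)\big)X .$$
For generic $X$ and $\xi$, both $\langle\wh X,\xi\rangle$ and $\tau(\xi)X$ are non-zero. Setting $\theta=t\xi$ gives $(1-t)(1+t)^k=1-t^{k+1}$, so $k\le1$.

Since $D_1=0$, the value of $D_fX$ depends only on the values of $df$ and $X$. Now (\ref{D2}) becomes $\wh Y(f)D_gX=\wh X(g)D_fY$. Near any point of $S$ we can choose $Y,f$ with $\wh Y(f)\ne0$. Hence $D_gX=\wh X(g)z$ for a unique smooth section $z$ over $S$. By (\ref{D1}), $\wh X(f)[Y,z]=0$ for all $X,Y,f$, so $z\in Z$. We have proved
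\begin{equation}\label{Pf}
P(fX)=fPX+\wh X(f)z,\qquad \wh z=0 .
\end{equation}

The map $Y\mapsto Y-\dv(\wh Y)z$ is an anchor-preserving automorphism of $\Sec(E_2|_S)$, because $z$ is central and $\dv[\xi,\xi']=\xi(\dv\xi')-\xi'(\dv\xi)$. Let $F$ be its composition with $P$. By (\ref{Pf}) and $\dv(f\xi)=f\dv\xi+\xi(f)$, the map $F$ is $C^\infty(S)$-linear. So it is an isomorphism of Lie algebroids.
\end{proof}

\section{Isomorphisms}

We can now pass from the open supports to the closed ones.

\begin{theo}\label{main}
Let $E_i\to N_i$, $i=1,2$, be arbitrary Lie QD-algebroids of class $\cC$. Let $\Phi:\wh\E_1\to\wh\E_2$ be a Lie algebra isomorphism and $\varphi:S_1\to S_2$ the diffeomorphism with $\Phi=\varphi_*$.
\begin{description}
\item[(a)] If $E_1,E_2$ are Jacobi-Kirillov bundles, then $\varphi$ extends to a class $\cC$ diffeomorphism $\ol S_1\to\ol S_2$, and $\Phi$ is induced by a unique isomorphism of Jacobi-Kirillov bundles
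$$F:E_1|_{\ol S_1}\longrightarrow E_2|_{\ol S_2}.$$
\item[(b)] For arbitrary ranks, $\varphi$ extends to a class $\cC$ diffeomorphism $\ol S_1\to\ol S_2$ whenever $\Phi$ is induced by a Lie algebra isomorphism $\Psi:\E_1\to\E_2$. In the real-analytic and holomorphic cases it extends for every $\Phi$.
\end{description}
\end{theo}

\begin{cor}\label{base}
Suppose that the Lie algebras $\E_1,\E_2$ of two Lie QD-algebroids are isomorphic and that $S_1$ is dense in $N_1$. If $N_2$ is connected, then $S_2$ is dense in $N_2$. Whenever $S_2$ is dense, $N_1$ and $N_2$ are $\cC$-diffeomorphic. In particular, in the analytic cases connected base manifolds are diffeomorphic as soon as one anchor is not identically zero.
\end{cor}

\begin{proof}[Proof of Theorem \ref{main}]
If $\wh\E_1=0$, both supports are empty. Otherwise identify $S_1=S_2=S$ as in Section 4. We prove the following assertion in each case.
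\begin{itemize}
\item[$(*)$] For $f\in\cC(N_1)$ and $p\in\ol S_2$, the function $f|_S$ has a class $\cC$ extension to a neighbourhood of $p$ in $N_2$.
\end{itemize}
By symmetry, $(*)$ implies $\cC(N_1)|_S=\cC(N_2)|_S$, and this gives the extension of $\varphi$. Indeed, embed $N_2$ as a closed submanifold of $\K^l$. The components of $\varphi$ extend to $N_1$, and the resulting map sends $\ol S_1$ into $\ol S_2$. The same holds for $\varphi^{-1}$, and the two maps are mutually inverse by density.

Fix $f$ and $p$, and take an adapted chart $U\subset N_2$ around $p$. Polynomials in its coordinates are global functions on $N_2$.

\smallskip
\emph{Jacobi-Kirillov bundles.} Let $e\in\E_2$ be the frame over $U$, and let $\Omega,F,K$ be as in Proposition \ref{line}. In the analytic cases $U\setminus\Omega$ is the zero set of $\Lambda_2$, or that of $\Gamma_2$ if $\Lambda_2\equiv0$ on $U$. So it is a nowhere dense analytic set.

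For each polynomial $g$ choose $X_g\in\E_1$ and $Y_g\in\E_2$, linearly in $g$, so that on $S$
$$\wh{X_g}=\wh{ge},\qquad \wh{Y_g}=\wh{fX_g}.$$
Define $Tg\in\cC(U)$ by $Y_g=(Tg)e$. On $\Omega\cap U$ we have
$$(Tg-fg)e=\big(Y_g-F(fX_g)\big)-f\big(ge-FX_g\big)\in K+fK .$$
By Proposition \ref{line}(b), the hypothesis of Theorem \ref{ext}(a) holds. So $f|_{\Omega\cap U}$ extends to $U$, and the extension agrees with $f$ on $S\cap U$ by density. This proves $(*)$.

To extend $F$, let $X\in\E_1$ and write $FX=ce$ on $\Omega\cap U$. We now know that each polynomial $g$ agrees on $S$ with an element of $\cC(N_1)$. So we can choose $Y'_g\in\E_2$, linearly in $g$, with $\wh{Y'_g}=\wh{gX}$ on $S$. Writing $Y'_g=(T'g)e$, we get
$$(T'g-cg)e=Y'_g-F(gX)\in K .$$
By Theorem \ref{ext}(a), $c$ extends to $U$. The same argument applies to $F^{-1}$. Thus, in frames around corresponding points of $\ol S_1$ and $\ol S_2$, $F$ is multiplication by a function which extends together with its reciprocal. So $F$ extends to an isomorphism of line bundles over the closed supports. By continuity it preserves anchors and brackets over $S$. Uniqueness follows from that of $\varphi$ and from Proposition \ref{line}(a). This proves (a).

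\smallskip
\emph{Lie algebroids.} If one of the ranks exceeds one, both $E_i$ are Lie algebroids, by Lemma \ref{type} and symmetry. Let $e_1,\dots,e_m\in\E_2$ be the frame over $U$. As $\wh\E_1$ is a $\cC(N_1)$-module, the vector fields $f\wh{e_a}$ on $S$ are hamiltonian. Hence
\begin{equation}\label{CH}
f\,\wh{e_a}=\sum_bC_{ab}\,\wh{e_b}\quad\text{on }S\cap U,\qquad C_{ab}\in\cC(U).
\end{equation}
The $\wh{e_a}$ have no common zero in $S\cap U$, so $\det(f-C)=0$ there. Thus $f$ is integral.

In the analytic cases we finish by the usual normality argument (cf.\ \cite{Si}). By (\ref{CH}), $f$ agrees on a dense open subset of $U$ with a quotient of two elements of $\cC(U)$. The ring of analytic germs at $p$ is factorial, hence integrally closed. So the quotient is analytic at $p$, and $(*)$ holds.

In the smooth case we use $\Psi$. By Proposition \ref{alb} and (\ref{Pf}), for $Y\in\E_2$ we have on $S$
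\begin{equation}\label{ZZ}
\Psi(f\Psi^{-1}Y)-fY-\wh Y(f)z\in Z+fZ .
\end{equation}
Let $e^1,\dots,e^m$ be the dual frame, and put
$$Tg=\frac1m\sum_{a=1}^m\big\langle e^a,\Psi\big(f\Psi^{-1}(ge_a)\big)\big\rangle\in C^\infty(U).$$
Since $\sum_a\wh{e_a}(f)\langle e^a,z\rangle=\wh z(f)=0$, (\ref{ZZ}) gives
$$Tg-fg\in\sum_a\langle e^a,Z+fZ\rangle\quad\text{on }S\cap U .$$
Near $q\in S$ choose a section $Y$ and coordinates with $\wh Y=\pa_1$. For $\zeta\in Z$, the equation $[Y,\zeta]=0$ has in a frame the form $\pa_1\zeta=A\zeta$, with a fixed smooth matrix $A$. Hence $\dim j^r_qZ\le m\binom{r+n-1}{n-1}$, and
$$\rho(r)\le2m^2\binom{r+n-1}{n-1}=o(r^n).$$
Theorem \ref{ext}(b), applied to $S\cap U\subset U$, gives $(*)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{base}]
By Theorems \ref{grab} and \ref{main}(b), $N_1=\ol S_1$ is diffeomorphic to $\ol S_2$, and $\dim N_1=\dim N_2$. By invariance of domain $\ol S_2$ is open in $N_2$. So it equals $N_2$ if $N_2$ is connected.
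\end{proof}

\begin{rem}
(a) Density cannot be dropped. Let $E$ be a smooth Jacobi-Kirillov bundle with $\ol S\ne N$, and let $I$ be the space of sections vanishing on $\ol S$. By (\ref{jac}), all brackets vanish outside $S$. So $I$ is central and $I\cap[\E,\E]=0$. A linear complement of $I$ containing $[\E,\E]$ is an ideal. Hence $\E\cong(\E/I)\oplus I$, where $I$ is abelian of dimension $2^{\aleph_0}$. With Theorem \ref{main}(a), this shows that two smooth Jacobi-Kirillov bundles with non-dense supports have isomorphic Lie algebras if and only if they are isomorphic over the closed supports. For example, deleting a point of $N\setminus\ol S$ from a compact $N$ of positive dimension does not change the Lie algebra.

\smallskip\noindent
(b) In the smooth case of Theorem \ref{main}(b) the isomorphism $\Psi$ is needed. Let $N_\pm$ be the quotients of $\R\times(\R/\mathbb Z)$ by $(x,y)\mapsto(x+2,\pm y)$, the torus and the Klein bottle. Let $a$ be a smooth $2$-periodic function which is non-zero exactly on $(0,1)+2\mathbb Z$, and put $b(x)=a(x-1)$. The commuting vector fields $a\pa_x$ and $b\pa_x$ define on $N_\pm$ action Lie algebroids of rank two with dense supports. For both signs
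$$\wh\E\cong a\,C^\infty([0,1]\times\R/\mathbb Z)\,\pa_x\ \oplus\ b\,C^\infty([1,2]\times\R/\mathbb Z)\,\pa_x .$$
By Corollary \ref{base}, the two Lie algebras of sections are nevertheless not isomorphic.
\end{rem}

We end with the description of the isomorphisms of the Lie algebras of sections.

\begin{cor}\label{iso}
Let $E_1,E_2$ be Jacobi-Kirillov bundles of class $\cC$ with dense supports. The Lie algebra isomorphisms $\E_1\to\E_2$ are exactly the maps
$$\Psi=F+\lambda,$$
where $F:E_1\to E_2$ is an isomorphism of Jacobi-Kirillov bundles, $\lambda:\E_1\to Z(\E_2)$ is linear and vanishes on $[\E_1,\E_1]$, and $F+\lambda$ maps $Z(\E_1)$ bijectively onto $Z(\E_2)$. The pair $(F,\lambda)$ is unique.
\end{cor}

\begin{proof}
By Theorem \ref{main}(a) there is a unique $F$ for which $\lambda=\Psi-F$ takes values in the kernel of the anchor, that is, in $Z(\E_2)$. For a central-valued $\lambda$, the map $F+\lambda$ is a homomorphism exactly when $\lambda$ kills brackets. It induces a bijection modulo the centres, so it is bijective exactly when it is so on the centres.
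\end{proof}

\begin{cor}\label{alg}
Smooth Lie algebroids with nowhere-vanishing anchors are isomorphic if and only if their Lie algebras of sections are. Every isomorphism of these Lie algebras has the form $\Psi X=FX+\dv(\wh{FX})z$, where $F$ is a Lie algebroid isomorphism, $z\in Z(\E_2)$, and $\dv$ is the divergence of a fixed positive density on $N_2$.
\end{cor}

\begin{proof}
Apply Proposition \ref{alb} with $S=N_1=N_2$. The central-valued map $\Psi-P$ kills brackets. Finitely many functions $\wh X(f)$ have no common zero, so they generate the unit ideal of $C^\infty(N_1)$. Under this condition $[\E_1,\E_1]=\E_1$ \cite[Corollary 2]{GG}. Hence $\Psi=P$.
\end{proof}

\begin{cor}\
\begin{description}
\item[(a)] Let $\pi_i$ be class $\cC$ Poisson structures on $N_i$, non-zero on dense sets. The Lie algebras $(\cC(N_i),\{\cdot,\cdot\}_{\pi_i})$ are isomorphic if and only if $\varphi_*\pi_1=c\,\pi_2$ for a class $\cC$ diffeomorphism $\varphi:N_1\to N_2$ and a nowhere-vanishing Casimir function $c$ of $\pi_2$.
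\item[(b)] Let $\mathfrak g,\mathfrak h$ be finite-dimensional Lie algebras over $\K$, with $\mathfrak g$ non-abelian. If $\cC(\mathfrak g^*)$ and $\cC(\mathfrak h^*)$, with the Lie--Poisson brackets, are isomorphic as Lie algebras, then $\mathfrak g\cong\mathfrak h$.
\end{description}
\end{cor}

\begin{proof}
(a) An isomorphism of trivial line bundles is a map $u\mapsto c\cdot(u\circ\varphi^{-1})$. By (\ref{jac}), it preserves the brackets exactly when $\pi_2^\sharp dc=0$ and $\varphi_*\pi_1=c\pi_2$. Now apply Corollary \ref{iso}.

(b) Both Poisson structures are non-zero and linear, so (a) applies. The point $p=\varphi(0)$ is a zero of $\pi_2$, and translation by $p$ preserves $\pi_2$. Comparing linear parts at $0$ and $p$, we see that $\mathfrak g$ is isomorphic to $\mathfrak h$ with its bracket multiplied by $c(p)\ne0$, hence to $\mathfrak h$.
\end{proof}

\end{document}
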